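\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\ic}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{Res}

\begin{document}

\title{\bf Classification of Dupin Cyclidic Systems by Their Singularities in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal coordinate systems in the $n$-sphere with circular coordinate lines are studied for all $n\ge3$. Their degrees are exactly the integers from $1$ to $2^{n-1}$. The non-spherical systems of maximal degree form an open dense class with $(3n^2-7n-2)/2$ M\"obius moduli. For $n\ge4$, a system is determined within this class by any $(n-2)$-dimensional piece of its singular locus, unless it belongs to an explicit $(n-1)$-parameter family related to confocal cyclides. At most three M\"obius classes of such systems share a singular locus, and this bound is attained in every dimension.
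\end{abstract}

{\em Keywords:} {\small Dupin cyclidic system, orthogonal coordinates, singular locus, focal cyclides}

\section{Introduction}

An orthogonal coordinate system in $S^n=\R^n\cup\{\infty\}$ is called a \emph{Dupin cyclidic (DC) system} if its coordinate lines are circles. Such a system extends to a map from a torus onto $S^n$, which is a covering away from a singular locus of codimension at least two. We ask to what extent this locus determines the system.

For $n=3$ the question was answered by Menjanahary, Hoxhaj and Krasauskas \cite[Theorems 7.2 and 7.4]{MHK}. A non-spherical system has two real spheres of symmetry and a third one that is zero, real or imaginary. This gives three types (O), (A), (B), and within each type the canonical form of the singular curves determines the M\"obius class. The proof rests on quaternionic formulas and on these symmetries. In higher dimensions such symmetries are usually absent.

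Here we treat every dimension. Call a DC system \emph{general} if it is non-spherical and has the largest possible degree $2^{n-1}$. This is an explicit open and dense condition; for $n=3$ it selects the cases (O1), (A1), (A2), (B) of \cite{MHK}. Our main result, Theorem~\ref{th:main}, is the following.

\begin{quote}\em
Let $n\ge4$. Two general DC systems whose singular loci share an $(n-2)$-dimensional piece coincide up to reparametrization, unless both are confocal. A singular locus carries at most three M\"obius classes of general systems, and three occur for every $n$.
\end{quote}

The confocal systems are given by normal forms with $n-1$ parameters, out of $(3n^2-7n-2)/2$ in all. The two numbers agree for $n=3$, where every general system is confocal. We also describe the M\"obius classes and the degrees of all DC systems, general or not. The uniqueness statement is proved only for general systems, and Example~\ref{ex:base} shows that for $n=4$ it is false without the assumption on the degree.

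Apart from \cite{MHK} and the formulas in \cite{MK}, the closest works are \cite{Sz}, on DC systems in Lie sphere geometry, and \cite{BH}, where they are the cells of cyclidic nets. Holonomic Dupin submanifolds of any dimension are constructed recursively in \cite{DFT}. Our basic tool is a linear model in which a point is a combination of points of mutually orthogonal conics; sums of curves are used in a similar way for two-dimensional nets in \cite{BPR}. Confocal cyclides, and the view of focal curves as double curves of an isotropic developable, are classical \cite{Bo,Da}. The residue calculation in Section~\ref{sec:confocal} is in the spirit of Krichever's construction on singular spectral curves \cite{MT}. Lemma~\ref{lem:rank3} is related to the uniqueness of normal completions of matrices \cite{KSW}, and linear syzygies are used to detect quadrics in \cite{La}.

Section~\ref{sec:prelim} collects the linear algebra. The model is established in Section~\ref{sec:DC}, and Section~\ref{sec:spherical} treats spherical systems and symmetries. The local geometry of the singular locus is developed in Section~\ref{sec:sing}, and confocal systems are described in Section~\ref{sec:confocal}. The main theorem is proved in Section~\ref{sec:general}. Degrees are computed in Section~\ref{sec:degrees}, and Section~\ref{sec:concl} states what remains open.

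\section{Preliminaries}\label{sec:prelim}

The word \emph{generic} means outside a proper algebraic subset. A \emph{Nash} map or manifold is one that is analytic and semialgebraic. We use the standard properties of semialgebraic dimension \cite{BCR}. A subspace is \emph{isotropic} if the quadratic form vanishes on it.

\subsection{Products of light cones}

Points of $S^n$ are the null lines of the Minkowski space $\MM=\R^{n+1,1}$, and M\"obius transformations are induced by its isometries. A point $p\in\R^n$ has a lift $\hat p$, with components $1,p,|p|^2/2$, such that $\ip{\hat p}{\hat p'}=-\frac12|p-p'|^2$. Spacelike, null and timelike vectors represent real, zero and imaginary hyperspheres.

For $n=1$ the lift is the conic $\gamma(t)=(1,t,t^2/2)$ in $\R^{2,1}$, with $\gamma(\infty)=(0,0,1)$. For $w\ne0$ the polynomial $\ip{w}{\gamma(t)}$ has two roots in $\C P^1$, called the \emph{roots of $w$}. Its discriminant is $\ip ww$, and $\ip{w}{\dot\gamma}^2=\ip ww$ at a finite root.

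Let $V=V_1\oplus\dots\oplus V_n$ be the orthogonal sum of $n$ copies of $\R^{2,1}$, with conics $\gamma_j\subset V_j$. Write $v_j$ for the components of $v\in V$ and put
\[
q_j(v)=\ip{v_j}{v_j},\qquad V_I=\bigoplus_{j\in I}V_j,\qquad V^i=\bigoplus_{j\ne i}V_j .
\]
For $t\in(\R P^1)^n$ let $N(t)$ be the span of the vectors $\gamma_j(t_j)$. The union of these spaces is $\NN=\{q_1=\dots=q_n=0\}$. For a sign vector $\epsilon\in\{\pm1\}^n$ let $C_\epsilon$ consist of all $v$ such that each $\epsilon_jv_j$ lies in the closed convex cone generated by $\gamma_j$.

The group $G=O(2,1)^n\rtimes\mathfrak S_n$ acts on $V$. On $(\R P^1)^n$ it induces all projective transformations and permutations of the factors. These will be called \emph{reparametrizations}.

\begin{lemma}\label{lem:cones}
\begin{itemize}
\item[(i)] Null vectors of $C_\epsilon$ lie in $\NN$. If $v,w\in C_\epsilon$ are orthogonal and $v_j\ne0$, then $w_j\in\R v_j$.
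\item[(ii)] An isotropic subspace $M\subset V$ of dimension $n$ contains a nonzero vector of every $C_\epsilon$.
\item[(iii)] If $u,w\in V$, $u$ is null and $u+\ic w\in\NN_\C$, then $u,w\in\NN$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $v,w\in C_\epsilon$ all terms $\ip{v_j}{w_j}$ are nonpositive, so they vanish if their sum does.

(ii) Otherwise separation gives $w\in M^\perp$ with $\ip{w}{\cdot}<0$ on $C_\epsilon\setminus\{0\}$. All $w_j$ are then timelike, whereas $M^\perp/M$ is positive definite.

(iii) We have $q_j(u)=q_j(w)$ and $u_j\perp w_j$. Two timelike vectors of $V_j$ are never orthogonal, so $q_j(u)\ge0$. These numbers have sum zero.
\end{proof}

\subsection{Diagonal forms on a hyperplane}

\begin{lemma}\label{lem:diag}
Let $m\ge2$, let $y\in\R^{m+1}$ be a unit vector with nonzero coordinates, and let $\omega_h$ be the coordinate functions on $y^\perp$. Put $K=\diag(k_h)$ and $A=\sum k_h\omega_h^2$.
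\begin{itemize}
\item[(i)] The forms $\omega_h^2$ are linearly independent, and so are the forms $\omega_h^4$.
\item[(ii)] $\det A=\sum_hy_h^2\prod_{l\ne h}k_l$. If some $k_h$ is zero, then $\ker A=y^\perp\cap\ker K$.
\item[(iii)] If the $k_h$ are distinct, then $A$ has simple eigenvalues $\mu_1,\dots,\mu_m$, different from all $k_h$, with eigenvectors $f_a=(K-\mu_a)^{-1}y$. Moreover,
\[
y_h^2=\frac{\prod_a(k_h-\mu_a)}{\prod_{l\ne h}(k_h-k_l)},\qquad
|f_a|^2=-\frac{\prod_{b\ne a}(\mu_a-\mu_b)}{\prod_h(\mu_a-k_h)} .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\xi_{hl}\in y^\perp$ have the coordinates $1/y_h$ and $-1/y_l$ in places $h,l$, and zeros elsewhere. A relation $\sum c_h\omega_h^d=0$ with even $d$ gives $c_hy_h^{-d}+c_ly_l^{-d}=0$ at $\xi_{hl}$. There are at least three indices, so all $c_h$ vanish.

(ii) The determinant is $y^T\mathrm{adj}(K)y$. A vector $\xi\in y^\perp$ lies in $\ker A$ if and only if $K\xi\in\R y$.

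(iii) By (ii), $\sum y_h^2/(\mu-k_h)=\prod_a(\mu-\mu_a)/\prod_h(\mu-k_h)$. The zeros of this function interlace its poles. Take its residue at $k_h$ and its derivative at $\mu_a$.
\end{proof}

\section{Dupin cyclidic systems}\label{sec:DC}

Let $L\subset V$ be isotropic of dimension $n-1$. Then $L^\perp/L$ has signature $(n+1,1)$, and we fix a linear surjection $\pi:L^\perp\to\MM$ that preserves the form and has kernel $L$. The form on $N(t)^\perp$ is semidefinite with radical $N(t)$. Hence $L\cap N(t)^\perp=L\cap N(t)$ and
\[
\dim(N(t)\cap L^\perp)=1+\dim(N(t)\cap L).
\]
Therefore the following semialgebraic map is defined everywhere:
\begin{equation}\label{eq:F}
F:(\R P^1)^n\to S^n,\qquad F(t)=\pi\bigl(N(t)\cap L^\perp\bigr).
\end{equation}

Consider the $(n-1)\times n$ matrix of the functionals $\ip{\cdot}{\gamma_j(t_j)}$ on $L$, and let $a_j(t)$ be its signed minor without column $j$. It does not depend on $t_j$, and
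\begin{equation}\label{eq:v}
v(t)=\sum_ja_j(t)\gamma_j(t_j)\in L^\perp,\qquad \ip{dv}{dv}=\sum_ja_j^2\,dt_j^2 .
\end{equation}
Call $t$ \emph{regular} if all $a_j(t)\ne0$. Near such a point $F=[\pi v]$ is an orthogonal coordinate system. Its coordinate lines are circles, since $v$ is quadratic in each variable. Furthermore,
\begin{equation}\label{eq:osc}
\partial_jv\equiv a_j\dot\gamma_j \pmod{N(t)},\qquad \partial_j^2v\equiv a_j\ddot\gamma_j\pmod{N(t)^\perp}.
\end{equation}
So the $2n+1$ vectors $v,\partial_jv,\partial_j^2v$ are independent, and the values of $v$ span $L^\perp$.

\begin{definition}
A sign vector $\epsilon$ is \emph{admissible} if $L\cap C_\epsilon=0$. If one exists, then $L$ is called \emph{admissible} and \eqref{eq:F} is called a \emph{DC system}. Its \emph{singular locus} $\sing F$ is the image of the non-regular points. Two systems are \emph{M\"obius equivalent} if $F'=\mu\circ F\circ\rho$, with a M\"obius transformation $\mu$ and a reparametrization $\rho$.
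\end{definition}

Put $W_i=L^\perp\cap V^i$ and $\sing_iF=\{[\pi v]\mid v\in(\NN\cap W_i)\setminus L\}$.

\begin{lemma}\label{lem:sheets}
For a DC system, $\sing F=\bigcup_i\sing_iF$, and this set has dimension at most $n-2$. The preimages of a point $x\notin\sing F$ correspond bijectively to the admissible pairs $\pm\epsilon$, through the signs of the $a_j$.
\end{lemma}
\begin{proof}
A point $t$ is non-regular exactly when $N(t)\cap L^\perp$ contains a vector outside $L$ with a zero component. Indeed, this is clear if $N(t)\cap L=0$, and otherwise a vector of $N(t)\cap L$ can be used to cancel a component. This proves the first claim.

For any $x\in S^n$ put $M=\pi^{-1}(x)$. Let $t$ be a regular preimage of $x$, with $v(t)\in C_\epsilon$. Lemma~\ref{lem:cones}(i) gives
\begin{equation}\label{eq:ray}
M\cap C_\epsilon\subset N(t)\cap L^\perp=\R v(t).
\end{equation}
So $\epsilon$ is admissible and no other regular preimage has the signs $\pm\epsilon$. Conversely, for admissible $\epsilon$, Lemma~\ref{lem:cones} gives a vector of $(M\cap C_\epsilon\cap\NN)\setminus L$. It defines a preimage of $x$, which is regular if $x\notin\sing F$.

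Finally, $\sing_iF\subset F(\{t_i=0,\ a_i=0\})$. Hence some $x$ is not singular, regular points exist, and $a_i\not\equiv0$. The dimension bound follows.
\end{proof}

The next theorem shows that nothing is lost by this definition.

\begin{theorem}\label{th:model}
Every smooth orthogonal coordinate system in $\R^n$ whose coordinate lines are arcs of circles or lines is locally a DC system, after a change of each parameter separately. M\"obius classes of DC systems correspond bijectively to $G$-orbits of admissible subspaces $L$.
\end{theorem}
\begin{proof}
Let $f$ be the given system, and put $h_i=|\partial_if|$, $\beta_{ij}=\partial_ih_j/h_i$ and $\kappa_{ij}=\beta_{ji}/h_i$ for $i\neq j$. The Lam\'e equations \cite{Da} are, for distinct indices,
\[
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\partial_i\beta_{ij}+\partial_j\beta_{ji}+\sum_{k\ne i,j}\beta_{ki}\beta_{kj}=0 .
\]
The numbers $-\kappa_{ij}$ are the components of the curvature vector of a $t_i$-line in a parallel normal frame. So the hypothesis says that $\partial_i\kappa_{ij}=0$. The Laplace equations
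\begin{equation}\label{eq:laplace}
\partial_i\partial_j\phi=(\partial_j\log h_i)\,\partial_i\phi+(\partial_i\log h_j)\,\partial_j\phi,\qquad i\ne j,
\end{equation}
therefore say that $(h_i/h_j)\,\partial_j(\phi/h_i)=\partial_j\phi/h_j-\kappa_{ij}\phi$ is independent of $t_i$. They hold for the components of $\hat f$. They also hold for every function $c(t_k)h_k$: use the last formulation if $k\in\{i,j\}$, and the first Lam\'e equation otherwise.

Let a prime denote the arc length derivative along a $t_i$-line. The second Lam\'e equation reads
\[
h_j''+\partial_j\kappa_{ij}+\kappa_{ij}^2h_j+\sum_{k\ne i,j}\kappa_{ik}\beta_{kj}=0 .
\]
Since $\beta_{kj}'=\kappa_{ik}h_j'$, we get $h_j'''+\kappa^2h_j'=0$, where $\kappa$ is the curvature of the line. The solutions of this equation are spanned by the components of $\hat f$ along the line. Thus $h_j/h_i$ belongs to the three-dimensional space $E_i$ of functions of $t_i$ spanned by the components of $\hat f/h_i$. By \eqref{eq:laplace}, the components of $\partial_j(\hat f/h_i)$ lie in $E_i$ too. Hence $E_i$ is the same for all $t_i$-lines.

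Choose $t_i$ to be a projective parameter on one of these lines. Then $\hat f/h_i$ is quadratic in $t_i$ on that line, and hence on all of them. It is null and has unit speed, so Taylor's formula gives
\begin{equation}\label{eq:kernel}
\ip{\hat f(s)}{\hat f(t)}=-\frac12\sum_ih_i(s)h_i(t)(s_i-t_i)^2
\end{equation}
whenever $t$ lies on a coordinate line through $s$. Both sides solve \eqref{eq:laplace} in $t$. The derivatives $u_j$ of their difference vanish on the $t_j$-line through $s$ and satisfy $|\partial_iu_j|\le C(|u_i|+|u_j|)$ for $i\ne j$. On a cube of side $r$ this gives $\max|u_j|\le2nCr\max|u_j|$. So \eqref{eq:kernel} holds for all $s,t$ in a small cube.

Let $W$ be the span of the vectors $v(t)=\sum h_i(t)\gamma_i(t_i)$. The computation \eqref{eq:osc} gives $\dim W\ge2n+1$. By \eqref{eq:kernel}, the rule $v(t)\mapsto\hat f(t)$ extends to a linear surjection $\pi:W\to\MM$ preserving the form. Its kernel $L$ has dimension at least $n-1$ and lies in $W^\perp$. Hence $L=W^\perp$ has dimension $n-1$. Now \eqref{eq:osc} gives $N(t)\cap W=\R v(t)$. So $t$ is regular, $L$ is admissible by \eqref{eq:ray}, and $f=F$.

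Changing $\pi$, or moving $L$ by $G$, does not change the M\"obius class. Conversely, let $F'=\mu\circ F$. By \eqref{eq:v}, near a regular point the $a_j'$ agree with the $a_j$ up to signs and a common factor. Since $v$ spans $L^\perp$, the spaces $L$ and $L'$ differ by sign changes in the $V_j$.
\end{proof}

In particular, the trilinear quaternionic systems of \cite{MHK} are DC systems in our sense.

\section{Spherical systems and spheres of symmetry}\label{sec:spherical}

From now on $n\ge3$. A DC system is \emph{spherical} if, for some set $I$ of directions with $2\le|I|\le n-1$, the coordinate submanifolds in these directions are pieces of $|I|$-dimensional spheres. For $n=3$ this is the notion used in \cite{MHK}. Put $L_I=L\cap V_I$. Admissibility implies $L\cap V_j=0$.

\begin{lemma}\label{lem:spherical}
A DC system is non-spherical if and only if
\begin{equation}\label{eq:nonsph}
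\dim L_I\le|I|-2\qquad\text{for }\ 2\le|I|\le n-1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $t$ be regular. The space $U=L^\perp\cap(V_I+N(t))$ has dimension $2|I|+1$. By \eqref{eq:osc} it is spanned by the values of $v$ on the $I$-submanifold through $t$. If $\dim L_I\ge|I|-1$, then $\dim\pi U\le|I|+2$, and the submanifold is a piece of a sphere.

Conversely, if these submanifolds are umbilical, then $\kappa_{jh}=\kappa_{lh}$ for $j,l\in I$ and $h\notin I$. This means that $a_j/a_l$ is independent of $t_h$. So $L^\perp$ and $U$ have the same projection to $V_I$. Its orthogonal complement in $V_I$ is $L_I$, whence $\dim L_I\ge|I|-1$.
\end{proof}

Let $F$ be non-spherical, and let $r_j$ be the rank of the projection $L\to V_j$. By \eqref{eq:nonsph}, $r_j$ is $2$ or $3$. If $r_j=2$, then $V_j\cap L^\perp$ is spanned by a vector $s_j$, and the sphere $\pi s_j$ is called the \emph{mirror} of direction $j$. If $s_j$ is not null, the reflection $\sigma_j\in G$ along $s_j$ fixes $L$ pointwise. The inversion in the mirror therefore maps $F$ to a reparametrization of itself. A dimension count gives
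\begin{equation}\label{eq:W}
\dim W_j=2n-2,\qquad(\pi W_j)^\perp=\pi(V_j\cap L^\perp).
\end{equation}

\begin{definition}
A \emph{base point} is a nonzero vector of $L\cap\NN$. A DC system is \emph{general} if it is non-spherical and has no base points.
\end{definition}

By Lemma~\ref{lem:cones}, there are no base points exactly when all sign vectors are admissible, and then also $L_\C\cap\NN_\C=0$. By Lemma~\ref{lem:sheets} this means that nonsingular points have $2^{n-1}$ preimages.

\begin{theorem}\label{th:sym}
The mirrors of a non-spherical system are mutually orthogonal, and at most one of them is not real. General systems form an open dense set, and their M\"obius classes depend on $(3n^2-7n-2)/2$ parameters. For $n\ge4$ a generic system has no mirrors.
\end{theorem}
\begin{proof}
The $s_j$ are orthogonal. Two orthogonal non-spacelike vectors of $\MM$ are proportional, so two non-real mirrors would give $L_{\{j,l\}}\ne0$, contrary to \eqref{eq:nonsph}.

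The isotropic $(n-1)$-dimensional subspaces of $V_\C$ form a smooth irreducible variety of dimension $(n-1)(3n+2)/2$. The conditions \eqref{eq:nonsph} and $L_\C\cap\NN_\C=0$ are Zariski open, and they hold for the systems constructed in Theorem~\ref{th:three}. For $n\ge4$ the open condition $r_j=3$ is nonempty as well, since a subspace may contain the graph of a complex anti-isometry $V_j\to V_l$.

As $\dim G=3n$, it remains to see that the stabilizer of a general $L$ is finite. Let $\xi$ belong to its Lie algebra. If $\xi L\ne0$, then $\xi$ has an eigenvector $\ell=\xi\ell'$ in $\xi L_\C$. Each $\xi_j$ is skew, so $q_j(\ell)=0$ whether or not the eigenvalue is zero. This is impossible. Thus $\xi_j$ vanishes on a plane, and $\xi_j=0$.
\end{proof}

For $n=3$ we have $r_j\le\dim L=2$, so all three mirrors exist. This recovers the division into the types (O), (A), (B) of \cite{MHK}.

\section{Geometry of the singular locus}\label{sec:sing}

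In this section $F$ is general and $m=n-2$.

\subsection{Isotropic lines with marked points}

Let $\BB$ be the variety of pairs $b=([\ell],t)\in\PP(L_\C)\times(\C P^1)^n$ such that, for all $j$,
\[
q_j(\ell)\ne0,\qquad t_j\text{ is a root of }\ell_j,\qquad\gamma_j(t_j)\notin L_\C^\perp .
\]
An index $i$ is \emph{visible} if some real $\ell\in L$ has $q_h(\ell)>0$ for all $h\ne i$. Then $q_i(\ell)<0$, so the mirror of direction $i$, if there is one, is real.

\begin{lemma}\label{lem:B}
\begin{itemize}
\item[(i)] $\BB$ is irreducible of dimension $m$.
\item[(ii)] At a generic point of $\BB$, any $m$ of the functionals $\ip{\cdot}{\gamma_j(t_j)}$ on $L_\C$ are independent.
\item[(iii)] For every real zero $(t_h)_{h\ne i}$ of $a_i$, some nonzero $\ell\in L$ is orthogonal to all these $\gamma_h(t_h)$. The zeros for which $[\ell]$ can be taken in a given proper algebraic subset of $\PP(L)$ form a set of dimension less than $m$.
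\item[(iv)] At most one index is not visible.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The forms $q_j|_L$ are nonzero because $r_j\ge2$. They are pairwise coprime: a common factor of $q_1,q_2$ would have a common zero with $q_3,\dots,q_{n-1}$ in $\PP(L_\C)=\PP^{n-2}$, and $q_n$ would vanish there too. If $q_j|_L$ has rank one, then $s_j$ is null. One root of $\ell_j$ is then constant and excluded, and the other is rational in $\ell$. The remaining $q_j$ are coprime non-squares, so their square roots generate a field of the largest possible degree over $\C(\PP(L))$. Thus $\BB$ is an irreducible covering of an open subset of $\PP(L_\C)$.

(ii) Fix $j\ne l$ and take generic $t_h$, $h\ne j,l$. The corresponding $m$ functionals are independent, as $a_j\not\equiv0$. They vanish at a unique point $[\ell(t)]$. Let $I$ be the set of $h\ne j,l$ with $\ell_h(t)\equiv0$. The other $t_h$ are determined by $\ell$ up to finitely many choices. So the points $[\ell(t)]$ fill a subset of $\PP(L_{I^c})$ of dimension at least $m-|I|=|I^c|-2$. By \eqref{eq:nonsph}, $I$ is empty and $[\ell(t)]$ is generic. Hence independence holds at some point of $\BB$, and (i) applies.

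(iii) The first claim is the vanishing of the determinant. Let $I$ be the set of $h\ne i$ with $\ell_h=0$. If $I$ is empty, $\ell$ determines $t$ up to finitely many choices. Otherwise \eqref{eq:nonsph} bounds the dimension of the set of $t$ by $(|I^c|-3)+|I|=m-1$.

(iv) All sign vectors are admissible, so $a_ja_l$ takes both signs for $j\ne l$. One of the factors, say $a_j$, therefore has a real zero set of dimension $m$. By (iii), some zero has an $\ell$ with all $q_h(\ell)\ne0$. For $h\ne j$ the vector $\ell_h$ has a real root, so $q_h(\ell)>0$.
\end{proof}

For generic $b$ the $n$ functionals have rank $m$. Hence $\Lambda(b)=\pi(N(t)\cap L_\C^\perp)$ is a projective line on the complexified sphere. For each $j$ it contains one point $x_j(b)=[\pi v]$ with $v\in N(t)$ and $v_j=0$, and the other components of this $v$ are nonzero. These $n$ distinct points are the \emph{marked points} of $\Lambda(b)$.

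\begin{lemma}\label{lem:real}
If $v\in\NN_\C\cap L_\C^\perp$ and $\pi v$ is real, then $v$ is real. Every real point of $\Lambda(b)$ is marked.
\end{lemma}
\begin{proof}
The real part of $v$ is null and its imaginary part lies in $L$. The latter lies in $\NN$ by Lemma~\ref{lem:cones}(iii), so it is zero. If a real $v\in N(t)$ has no zero component, then $t$ is real. Then $\Lambda(b)$ would be a real line on $S^n$, which is impossible.
\end{proof}

\subsection{Charts}

Let $Z\subset S^n$ be a connected Nash submanifold of dimension $m$, with a Nash lift $x:Z\to\MM$ and the metric $\ip{dx}{dx}$. A \emph{chart of index $i$} of $F$ on $Z$ is a Nash map
\[
v=\sum_{h\ne i}c_h\gamma_h(t_h):Z\to\NN\cap W_i\qquad\text{with}\quad\pi v=x .
\]
Every $m$-dimensional semialgebraic subset of $\sing F$ contains some $Z$ with a chart. We shrink $Z$ whenever it is convenient.

If $\gamma_h(t_h)\in L^\perp$, then $F(t)$ is the zero mirror, a single point. By Lemma~\ref{lem:B}(iii) we may therefore assume that $[x]=x_i(b)$, with $b=([\ell],t)$ generic in $\BB$. Here $[\ell]$ runs through an open set of real points with $q_h(\ell)>0$ for $h\ne i$, all $c_h$ are nonzero, and $t_i$ is either of the two conjugate roots of $\ell_i$. In particular $i$ is visible. Scale $\ell$ so that $q_i(\ell)=-1$, and put
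\[
\omega_h=c_h\,dt_h,\qquad y_h=\ip{\ell}{\dot\gamma_h(t_h)}\qquad(h\ne i).
\]
Then $y_h^2=q_h(\ell)$, so $y$ is a unit vector with nonzero coordinates. We have $\ip{dx}{dx}=\sum\omega_h^2$ and $\sum y_h\omega_h=\ip{\ell}{dv}=0$. Thus $(\omega_h)$ identifies the tangent space of $Z$ isometrically with $y^\perp$.

Conversely, let $i$ be visible, and let $[\ell]$ run through a small open set of generic real points with $q_h(\ell)>0$ for $h\ne i$. Since $y_h\,dt_h=-\ip{d\ell}{\gamma_h}$, any $m$ of the $dt_h$ are independent. So $x_i(b)$ is a real immersion, and we get a chart. Thus $\dim\sing_iF=m$ exactly when $i$ is visible.

The \emph{normal space} $\{x,dx\}^\perp$ has dimension $3$. So has $L^\perp\cap(V_i+\sum_h\R v_h)$, because $\ell_i\ne0$. A vector of $L$ in the latter space is a multiple of $\ell$ with $q_h=0$, hence zero. So $\pi$ maps this space isomorphically onto the normal space, and every normal vector has a unique expression
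\begin{equation}\label{eq:normal}
\nu=\pi\Bigl(u+\sum_{h\ne i}k_h(\nu)\,v_h\Bigr),\qquad u\in V_i .
\end{equation}
The $k_h$ are real linear forms on the normal space, with $k_h(x)=1$.

\begin{lemma}\label{lem:chart}
Let $n\ge4$, and let $v$ be a chart of index $i$.
\begin{itemize}
\item[(i)] The values of $v$ span $W_i$.
\item[(ii)] $\Lambda(b)$ is one of the two conjugate isotropic planes of the complexified normal space, and the marked point $x_h(b)$ determines $k_h$. The $k_h$ are distinct and span a space of dimension $r_i$.
\item[(iii)] For a normal field $\nu$, the symmetric forms
\[
A_\nu=\sum k_h(\nu)\,\omega_h^2\qquad\text{and}\qquad\sum d(k_h(\nu))\,\omega_h^2
\]
depend only on $x$ and $\nu$, and not on the system or the chart.
\end{itemize}
\end{lemma}
\begin{proof}
(i) As in \eqref{eq:osc}, $v$ and $dv$ span $m+1$ dimensions. The second derivatives are $\sum c_h^{-1}\omega_h^2\ddot\gamma_h$ modulo the $\gamma_h$ and $\dot\gamma_h$. By Lemma~\ref{lem:diag}(i) they give $m+1$ more.

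(ii) The plane $\Lambda(b)$ is isotropic and normal, so it is spanned by $x$ and a null vector $\nu_0$ such that $x,\nu_0,\bar\nu_0$ is a basis. By \eqref{eq:normal}, $x_h(b)=[\nu_0-k_h(\nu_0)x]$. The common kernel of the $k_h$ is $\pi(V_i\cap L^\perp)$.

(iii) For $p,\tilde p\in Z$,
\begin{equation}\label{eq:two-point}
\ip{\nu(p)}{x(\tilde p)}=-\frac12\sum_hk_h(\nu(p))\,c_h(p)c_h(\tilde p)\bigl(t_h(p)-t_h(\tilde p)\bigr)^2 .
\end{equation}
Up to constant factors, the two forms are the quadratic term of this function and the cubic term of its skew-symmetric part along the diagonal.
\end{proof}

\section{Confocal Dupin cyclidic systems}\label{sec:confocal}

Let $L^i\cong L$ be the projection of $L$ to $V^i$. It is the orthogonal complement of $W_i$ in $V^i$.

\begin{definition}
A general system is \emph{confocal} at a visible index $i$ if $r_i=2$ and there are distinct real numbers $\lambda_h$, $h\ne i$, such that the operator $D$ on $V^i$ with $D|_{V_h}=\lambda_h$ satisfies
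\begin{equation}\label{eq:confocal}
D(L\cap V^i)\subset L^i .
\end{equation}
\end{definition}

For $n=3$ every general system is confocal, since $L\cap V^i=0$. Below, polynomials of bounded degree are regarded as binary forms, so that projective changes of $\lambda$ are allowed.

\begin{lemma}\label{lem:normal-form}
Let $F$ be confocal at $i$. Put $\lambda_i=\infty$ and $\Pi=\prod_{h\ne i}(\lambda-\lambda_h)$. Then $L$ can be identified with the space of pairs $\ell=(f,g)$ of real polynomials of degrees at most $d_1\ge d_2$, where $d_1+d_2=n-3$, so that the following hold.
\begin{itemize}
\item[(i)] $\ell_j=0$ exactly when $f$ and $g$ vanish at $\lambda_j$, and $q_j(\ell)=\res_{\lambda_j}Q\,d\lambda/\Pi$. Here $Q=\alpha_0f^2+2\alpha_1fg+\alpha_2g^2$ has polynomial coefficients and degree at most $n-2$. These data determine the M\"obius class.
\item[(ii)] $\delta=\alpha_1^2-\alpha_0\alpha_2$ is a binary quadratic form with distinct roots. Move them to $\pm\ic$, or to $0,\infty$ with $\lambda_i>0$. After a change of $f,g$, the form $\pm Q$ is one of
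\[
f^2-\lambda g^2,\qquad f^2-(1+\lambda^2)g^2\ \ (n\text{ even}),\qquad f^2+2\lambda fg-g^2\ \ (n\text{ odd}).
\]
So the points $\lambda_j$ and the roots of $\delta$ leave at most two classes, those of $Q$ and $-Q$.
\item[(iii)] Let $n\ge4$, and let $Z$ carry a chart of index $i$. The quadrics in the span $\pi W_i$ of $Z$ that contain $Z$ form the pencil $\sum_{h\ne i}(\lambda-\lambda_h)q_h$. Its member $\lambda=\lambda_i$ is the form of $\MM$. Its singular members are the $\lambda_h$, with $\pi s_h$ in the kernel, and the roots of $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The space $L_0=L\cap V^i$ has codimension two in $L^i$. Its complexification contains no eigenvector of $D$, since $L\cap V_h=0$. By Kronecker's normal form of a matrix pencil \cite[Chapter XII]{Ga}, an everywhere injective pencil $\lambda-D:L_0\to L^i$ splits into blocks of size $(d+1)\times d$, and here there are two. So $L^i$ has a basis
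\[
u,Du,\dots,D^{d_1}u,\ w,Dw,\dots,D^{d_2}w,
\]
and $L_0$ is spanned by these vectors without $D^{d_1}u$ and $D^{d_2}w$. Write $\ell=f(D)u+g(D)w$. The components $u_h,w_h$ are independent, as $r_h\ge2$, which gives the claim about $\ell_j$.

For fixed $\lambda\ne\lambda_h$, the form $\ip{(\lambda-D)^{-1}\ell}{\ell}=\sum_hq_h(\ell)/(\lambda-\lambda_h)$ on $L^i$ has $(\lambda-D)L_0$ in its radical. Modulo this subspace $\ell\equiv f(\lambda)u+g(\lambda)w$. So the form equals $Q/\Pi$, with $Q$ as stated. Its residue at infinity is $-\sum q_h=q_i$. By Witt's theorem, a map $L\to V_j$ is determined up to $O(2,1)$ by its kernel and by $q_j|_L$.

(ii) A nonzero complex pair with $Q\equiv0$ would lie in $L_\C\cap\NN_\C$, so there is none. Hence $\alpha_0\ne0$, $2d_1\le n-2$ and $d_1-d_2\le1$. If $n$ is even, then $\alpha_0$ is constant and $\alpha_1$ is linear. Completing the square gives $Q=\pm(f^2-\delta g^2)$, and $\delta$ is not a complex square. If $n$ is odd, then $Q$ is a linear pencil of binary forms in $f,g$ without a common zero. Such a pencil has two distinct singular members, and we use their linear factors, or the real and imaginary parts of these, as new $f,g$. In both cases the remaining relative sign is fixed because $q_i|_L$ is indefinite.

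(iii) By \eqref{eq:confocal}, $L_0$ lies in the radical of $\ip{(\lambda-D)\,\cdot}{\cdot}$ on $W_i$. So these forms descend to $\pi W_i=W_i/L_0$, and they vanish on $Z$. The vector $s_h$ lies in the radical for $\lambda=\lambda_h$ and for no other $\lambda$. For $\lambda\ne\lambda_h$, the operator $\lambda-D$ maps the radical onto the radical of $Q(\lambda)$ on $L^i$. This has dimension greater than $n-3=\dim L_0$ exactly when $\delta(\lambda)=0$.

By Klein's theorem \cite[Exercise II.6.5]{Ha}, an irreducible subvariety of codimension one in a smooth quadric in $\PP^n$, $n\ge4$, has its ideal generated by one further form. By Lemma~\ref{lem:chart}(i), this form is not linear for the closure of $Z$. So no other quadrics contain $Z$.
\end{proof}

Thus confocal systems depend on $n+2$ points of a projective line, that is, on $n-1$ parameters. Moving $\lambda_j$ to infinity shows that such a system is confocal at every visible index $j$.

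Now write the form of $\MM$ as $\sum e_jX_j^2$, with $n+2$ signs $e_j$, of which only $e_*$ is negative. Attach distinct points $\lambda_j\in\R P^1$ to the coordinates. The classical \emph{focal cyclides} of these data are
\[
\Phi_i=\Bigl\{[X]\in S^n\Bigm|X_i=0,\ \sum_{j\ne i}e_j\theta_i(\lambda_j)X_j^2=0\Bigr\},
\]
where $\theta_i$ is any affine coordinate on $\R P^1\setminus\{\lambda_i\}$. Let $\lambda_+$ and $\lambda_-$ be the neighbours of $\lambda_*$ in the cyclic order. Clearly $\Phi_*$ is empty. So are $\Phi_\pm$, because $\theta_\pm$ can be chosen zero at $\lambda_*$ and positive at the other points.

\begin{theorem}\label{th:three}
For every $n\ge3$, the union of the other $n-1$ focal cyclides is the singular locus of three confocal systems. For generic points $\lambda_j$ no two of them are M\"obius equivalent.
\end{theorem}
\begin{proof}
Choose two of $\lambda_-,\lambda_*,\lambda_+$ and move them to $0$ and $\infty$, which we also use as their indices. We can arrange that the other points $\lambda_1,\dots,\lambda_n$ satisfy $\operatorname{sign}\lambda_j=e_j$. Put $\Pi=\prod_{j=1}^n(\lambda-\lambda_j)$ and $\varepsilon=(-1)^ne_\infty$. To a polynomial $P(z)$ attach the rational function
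\[
R_P(\lambda)=\frac{\varepsilon P(z)P(-z)}{\lambda\,\Pi(\lambda)},\qquad\lambda=z^2 .
\]
Give the plane $\R[z]/(z^2-\lambda_j)$ the form $\res_{\lambda_j}R_P$. It is indefinite for $\lambda_j>0$ and positive definite for $\lambda_j<0$. Adding an orthogonal vector $s_j$ of square $e_j$, we obtain a copy of $V_j$.

Polynomials $P=P_0+\dots+P_nz^n$ embed in $V$, and the residue theorem gives
\[
\ip PP=e_\infty P_n^2-\varepsilon P_0^2/\Pi(0)=e_\infty X_\infty^2+e_0X_0^2,
\]
where $X_\infty=P_n$ and $X_0=P_0/\sqrt{|\Pi(0)|}$. So $L=\{P\mid P_0=P_n=0\}$ is isotropic, $L^\perp$ consists of the vectors $v=P+\sum X_js_j$, and we can take $\pi v=X$. For $P\in L$ the polynomial $P(z)P(-z)/\lambda$ has degree at most $n-2$ in $\lambda$, so there are no base points. Also $\dim L_I=\max(0,2|I|-n-1)$, which gives \eqref{eq:nonsph}. The system is general. It is confocal, having the first normal form of Lemma~\ref{lem:normal-form} with $P=z(f+zg)$.

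For $v\in\NN_\C\cap L_\C^\perp$, partial fractions give
\[
R_P(\lambda)=-\frac{e_0X_0^2}{\lambda}-\sum_{j=1}^n\frac{e_jX_j^2}{\lambda-\lambda_j}.
\]
Hence a real point $[X]$ lies on $\Phi_i$ exactly when $P(z)P(-z)$ has a double zero at $\lambda_i$. This is the case if $v_i=0$, so $\sing_iF\subset\Phi_i$.

Conversely, let $[X]\in\Phi_i$, and take $v\in\NN$ over it by Lemma~\ref{lem:cones}. Either $z^2-\lambda_i$ divides $P$, and then $v_i=0$, or $P$ has a double root $\pm\sqrt{\lambda_i}$. In the second case write $P$ as a product of $n$ factors $\alpha z+\beta$. Change the sign of $\beta$ in one of the two factors of the double root, and in a third factor. This preserves $P_0$, $P_n$ and $R_P$, and gives a vector over $X$ with $v_i=0$. It is real by Lemma~\ref{lem:real}. Thus $\sing_iF=\Phi_i$, and the three choices have the same singular locus.

The mirrors of the three systems are three different sets of $n$ coordinate spheres. A nonempty $\Phi_i$ is Zariski dense in a smooth intersection of two quadrics. In their pencil, the form of $\MM$ and the singular members form a configuration projectively equivalent to the $n+2$ points $\lambda_j$, and the kernels are the coordinate axes. An equivalence between two of the systems would therefore give a nontrivial projective symmetry of this configuration. A generic set of $n+2\ge5$ points has none.
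\end{proof}

\begin{remark}
For $n=3$ these are two systems of type (A) and one of type (B), with the same pair of $2$-oval quartics. This is compatible with \cite[Theorem 7.4]{MHK}, where the canonical form also fixes the planes of symmetry.
\end{remark}

\section{General Dupin cyclidic systems}\label{sec:general}

Let $n\ge4$, and let $v,v'$ be charts of general systems $F,F'$ on the same $Z$, with the same lift $x$. Primes refer to $F'$. The first step shows that one piece of the singular locus determines almost all marked points.

\begin{lemma}\label{lem:common}
The directions of $F'$ can be numbered so that both charts have the same index $i$ and, for each visible index $j\ne i$ of $F$, we have $k_j=k_j'$ and both systems have charts of index $j$ on a common submanifold.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chart}(ii) we can choose the non-real roots so that $\Lambda(b)=\Lambda'(b')$ along $Z$. The Zariski closure $\Gamma\subset\BB\times\BB'$ of these pairs is irreducible of dimension $m$. It dominates both factors by Lemma~\ref{lem:B}(i), and $\Lambda=\Lambda'$ on $\Gamma$.

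Let $j$ be visible for $F$. Take a local section of $\Gamma$ over a small open set of generic real $[\ell]$ with $q_h(\ell)>0$ for $h\ne j$. There $x_j(b)$ is a real point of $\Lambda'(b')$. By Lemma~\ref{lem:real} it is a marked point $x'_l(b')$, and after shrinking $l$ is fixed. This gives the common submanifold. The section is Zariski dense, so $x_j=x_l'$ on all of $\Gamma$. Different $j$ give different $l$. Renumber, and apply Lemma~\ref{lem:chart}(ii).
\end{proof}

By Lemma~\ref{lem:B}(iv), the indices different from $i$ consist of a set $J$ of $m$ visible indices of $F$ and one further index $e$.

\begin{lemma}\label{lem:rigid}
If $\omega_h'=\pm\omega_h$ for all $h\ne i$, then $F'$ is a reparametrization of $F$.
\end{lemma}
\begin{proof}
We have $t_h'=\varphi_h(t_h)$ and $c_h'=\pm c_h/\dot\varphi_h$. Let $S_h$ be the Schwarzian derivative of $\varphi_h$, so that
\[
\frac{(\varphi_h(s)-\varphi_h(t))^2}{\dot\varphi_h(s)\dot\varphi_h(t)}=(s-t)^2-\tfrac16S_h(t)(s-t)^4+\cdots .
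\]
Comparing \eqref{eq:two-point} for $\nu=x$ in the two charts gives $\sum c_h^{-2}S_h\omega_h^4=0$. By Lemma~\ref{lem:diag}(i), all $\varphi_h$ are projective. After applying an element of $G$ we may assume $v'=v$.

By Lemma~\ref{lem:chart}(i), $W_i=W_i'$ and $\pi=\pi'$ on this space. Thus $L$ and $L'$ are graphs of two maps $L^i\to V_i$. These have the same kernel $\ker\pi|_{W_i}$ and induce the same form. By Witt's theorem we may assume $L=L'$. Then $\pi'$ differs from $\pi$ by an isometry of $\MM$ fixing $\pi W_i$ pointwise. By \eqref{eq:W} it is the identity or the inversion in the real mirror of direction $i$, which amounts to a reparametrization.
\end{proof}

\subsection{A direction without a mirror}

\begin{lemma}\label{lem:rank3}
If $r_i=3$, then $F'$ is a reparametrization of $F$.
\end{lemma}
\begin{proof}
The forms $k_h$ span a space of dimension $3$, and no two are proportional. Compute $\det A_\nu$ in both charts by Lemma~\ref{lem:diag}(ii), and restrict it to the plane $k_j=0$, $j\in J$. After cancelling common factors we find that $y_j^2k_e-y_j'^2k_e'$ is a multiple of $k_j$. If $k_e\ne k_e'$, this multiple is nonzero, and all $k_h$ lie in the span of $k_e,k_e'$. This is impossible, so $k_e=k_e'$.

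Fix an index $g\ne i$. Divide the indices $h\ne g,i$ into classes according to the plane spanned by $k_g,k_h$. There are at least two classes. For $h,l$ in different classes choose $\nu$ with $k_h(\nu)=k_l(\nu)=0\ne k_g(\nu)$. By Lemma~\ref{lem:diag}(ii) in the first chart, $\ker A_\nu$ contains the vector $\xi_{hl}$ from the proof of that lemma. By the same statement in the second chart, $\omega_g'$ vanishes on $\ker A_\nu$. These vectors $\xi_{hl}$ span $\ker\omega_g$, so $\omega'_g$ is a multiple of $\omega_g$. As $\sum\omega_g^2=\sum\omega_g'^2$, Lemma~\ref{lem:diag}(i) gives $\omega_g'=\pm\omega_g$. Apply Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Directions with mirrors}

Let $r_i=2$, so that $Z$ is a hypersurface in the mirror $\pi s_i$. By Lemma~\ref{lem:chart}(i) and \eqref{eq:W}, this is also the mirror of $F'$ in direction $i$. Choose a Nash normal field $\nu$ independent of $x$ and $\pi s_i$, and write $k_h$ for the function $k_h(\nu)$. These functions are distinct, and so are the $k'_h$. We use the notation of Lemma~\ref{lem:diag}(iii) for $A_\nu$; the $f_a$ are the principal directions of $Z$.

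\begin{lemma}\label{lem:criterion}
If there are $1$-forms $\eta,\zeta$ on an open subset of $Z$ with
\begin{equation}\label{eq:affine}
dk_h=\eta+k_h\zeta\qquad\text{for all }h\ne i,
\end{equation}
then $F$ is confocal at $i$.
\end{lemma}
\begin{proof}
The ratios $(k_h-k_g)/(k_l-k_g)$ are locally constant. Replacing $\nu$ by a combination of $\nu$ and $x$, we can make the $k_h$ equal to constants $\lambda_h$. By \eqref{eq:normal}, $Dv$ is then orthogonal to $L\cap V^i$. Since $v$ spans $W_i$, the space $D(L\cap V^i)$ is orthogonal to $W_i$. This is \eqref{eq:confocal}.
\end{proof}

\begin{lemma}\label{lem:rank2}
Let $r_i=2$, and let $F$ not be confocal at $i$. Then either $\omega_h'=\pm\omega_h$ for all $h$, or $m\ge3$ and $\omega_h'=\pm\omega_h\circ R$ for all $h$, where $R$ is the reflection along one principal direction $f_b$. For a given $v$, all charts of general systems that are related to $v$ by such a reflection have the same $R$.
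\end{lemma}
\begin{proof}
By Lemma~\ref{lem:criterion} we may assume that \eqref{eq:affine} holds at no point of $Z$.

\emph{Step 1: $k_e=k_e'$.} Put $\phi(\mu)=(\mu-k_e')/(\mu-k_e)$. The two charts give the same $\mu_a$ and the same principal directions. By Lemma~\ref{lem:diag}(iii), for $j\in J$ and $\xi=\sum\xi_af_a$,
\begin{equation}\label{eq:omega}
\omega_j(\xi)=y_j\sum_a\frac{\xi_a}{k_j-\mu_a},\qquad
\omega_j'(\xi)=\frac{y_j}{\rho_j}\sum_a\frac{\tau_a\xi_a}{k_j-\mu_a},
\end{equation}
where $\rho_j^2=\phi(k_j)$ and $\tau_a^2=\phi(\mu_a)$. Suppose that $k_e\ne k_e'$. Then these $2m$ squares are distinct, and
\[
\rho_j^2-\tau_a^2=\frac{(k_e'-k_e)(k_j-\mu_a)}{(k_j-k_e)(\mu_a-k_e)} .
\]
Consequently,
\[
(\omega_j\pm\omega_j')(\xi)=\frac{y_j(k_e'-k_e)}{\rho_j(k_j-k_e)}\sum_a\frac{1}{\rho_j\mp\tau_a}\cdot\frac{\xi_a}{\mu_a-k_e}.
\]
For any choice of one sign for each $j$, the matrix $1/(\pm\rho_j-\tau_a)$ is a nonsingular Cauchy matrix. So the $m$ quadrics $\omega_j^2-\omega_j'^2$ in $m$ variables have no common nonzero complex zero. They form a regular sequence, and hence satisfy no nontrivial relation with linear coefficients.

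Choose $\eta,\zeta$ with $dk_e=\eta+k_e\zeta$ and $dk'_e=\eta+k'_e\zeta$. The metric and the two forms of Lemma~\ref{lem:chart}(iii) agree in the two charts, so
\[
\sum_{j\in J}(dk_j-\eta-k_j\zeta)(\omega_j^2-\omega_j'^2)=0 .
\]
All coefficients vanish, which gives \eqref{eq:affine}, a contradiction.

\emph{Step 2: the signs.} Now $k_h=k'_h$ for all $h$. So \eqref{eq:omega} holds for all $h$, with $\rho_h,\tau_a\in\{\pm1\}$. If all $\tau_a$ are equal, we are in the first case. Otherwise write $\xi=\xi_++\xi_-$ according to the signs $\tau_a$, and put $D_\xi=\diag(dk_h(\xi))$. Equality of the cubic forms says that
\begin{equation}\label{eq:cubic}
\ip{D_\xi\xi_+}{\xi_-}=0\qquad\text{for all }\xi,
\end{equation}
with the Euclidean product of $\R^{m+1}$. Put $D_a=D_{f_a}$ and $g_{ac}=\ip{D_ay}{f_c-f_a}$. Partial fractions give
\[
\ip{D_af_c}{f_b}=\frac{g_{ac}-g_{ab}}{\mu_c-\mu_b}\qquad(c\ne b).
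\]
Let $\tau_a=\tau_c=-\tau_b$ and $a\ne c$. The coefficients of $\xi_a^2\xi_b$ and $\xi_a\xi_c\xi_b$ in \eqref{eq:cubic} give
\begin{equation}\label{eq:g}
g_{ab}=0,\qquad(\mu_a-\mu_b)g_{ac}+(\mu_c-\mu_b)g_{ca}=0 .
\end{equation}
The first equation holds for all pairs with $\tau_a=-\tau_b$. If the second holds for two values of $b$, then $g_{ac}=g_{ca}=0$.

Suppose that all $g_{ac}$ vanish. Since $\ip{Ky}{f_c}=1$, the vector $D_ay$ differs from a multiple of $Ky$ by a vector orthogonal to all $f_c$, that is, by a multiple of $y$. So $D_a$ is a combination of $K$ and the identity, and \eqref{eq:affine} holds. This excludes $m=2$, and it excludes the case in which each sign occurs at least twice. So $m\ge3$ and exactly one sign $\tau_b$ differs from the others.

Finally, let another chart be related to $v$ by the reflection along $f_{b'}$, $b'\ne b$. This reflection preserves $A_\nu$, so the chart has the same $k_h$ by Lemma~\ref{lem:diag}(i). Then \eqref{eq:g} holds for both reflections, and again all $g_{ac}$ vanish.
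\end{proof}

The remaining reflection is excluded by a global argument.

\begin{lemma}\label{lem:flip}
Suppose that $r_j=2$ for all visible indices of $F$, and that $F$ is not confocal at $i$. Then the second case of Lemma~\ref{lem:rank2} does not occur.
\end{lemma}
\begin{proof}
Assume that it does. By Lemmas~\ref{lem:common} and \ref{lem:chart}(i), the systems have the same real mirror in each direction $j\in J$. After reparametrization we may assume that $s_j=(0,1,0)$ for both, and that $\pi s_j=\pi's_j$.

Let $Y\subset\NN_\C\cap(W_i)_\C$ be the Zariski closure of the cone over $v(Z)$. It is irreducible and contains the vectors representing $x_i(b)$ for all generic $b\in\BB$. The reflections $\sigma_j$, $j\in J$, preserve $Y$, because on $\BB$ they exchange the two roots $t_j$. We regard $v'$ and $R$ as germs of algebraic functions on $Y$.

\emph{The field $R$ is rational and invariant under the $\sigma_j$.} Let $\sigma$ be the identity or one of the $\sigma_j$. Continue $v'$ and $R$ along a generic path in $Y$ from $v(p)$ to $\sigma v(p)$, and conjugate the results by $\sigma$. We get germs $v''$ and $R''$ at $v(p)$. Here $v''$ has values in $\NN_\C\cap(W_i')_\C$ and $\pi'v''=\pi v$. By Lemma~\ref{lem:real}, $v''$ is real on $Z$, so it is a chart of $F'$. The identities $q_h(dv')=(\omega_h\circ R)^2$ persist under continuation, and $R''$ is again a reflection along a principal direction. By Lemma~\ref{lem:rank2}, $R''=R$. This proves the claim, since a single-valued algebraic function is rational.

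Choose distinct $j,h,l\in J$, which is possible as $m\ge3$. Normalize the lift by $\ip{v}{s_j}=1$. Then
\[
v_j'=\gamma_j(t_j')/t'_j,\qquad d\log t_j'=\omega_j'=\pm\omega_j\circ R .
\]
Consider the curve in $Z$ through a generic point along which all $t_g$, $g\ne i,h,l$, are constant. Its tangent vector is $\xi_{hl}$. Along it, $v=u+z_hs_h+z_ls_l$, where $u$ lies in the space
\[
U=\{u\in W_i\mid u\perp s_h,s_l,\ \ u_g\in\R\gamma_g(t_g)\text{ for }g\ne i,h,l\}.
\]
Since $a_i\not\equiv0$ and the $t_g$ are generic, $\dim U=6+(n-3)-(n-1)-2=2$. The remaining equations are $\ip{u}{s_j}=1$, $z_h^2=-q_h(u)$ and $z_l^2=-q_l(u)$. They define a complex curve in $Y$ whose quotient by $\sigma_h,\sigma_l$ is an affine line $\mathbb A\subset U_\C$. By the claim, $d\log t_j'$ is a rational form on $\mathbb A$.

Since $L'_\C\cap\NN_\C=0$, compactness gives $\|v'\|\le C\|\pi'v'\|=C\|\pi v\|$ for any fixed norms. So all branches of $t_j'$ and $1/t_j'$ are locally bounded over $\mathbb A$. The product of the branches of $t_j'$ is then a polynomial without zeros, hence constant. All branches have the same logarithmic derivative, so it vanishes. Thus $\omega_j(R\xi_{hl})=0$.

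On the other hand $\omega_j(\xi_{hl})=0$, $\omega_j(f_b)\ne0$, and
\[
\ip{\xi_{hl}}{f_b}=\frac1{k_h-\mu_b}-\frac1{k_l-\mu_b}\ne0 .
\]
Hence $\omega_j(R\xi_{hl})\ne0$, a contradiction.
\end{proof}

\subsection{Classification by singularities}

\begin{theorem}\label{th:main}
Let $n\ge4$.
\begin{itemize}
\item[(i)] Let $F,F'$ be general DC systems in $S^n$ with $\dim(\sing F\cap\sing F')=n-2$; this holds in particular if $\sing F=\sing F'$. Then $F'$ is a reparametrization of $F$, or both systems are confocal.
\item[(ii)] The general DC systems with a given singular locus form at most three M\"obius classes. For every $n$ there are loci with exactly three.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Take any $Z$ on which both systems have charts, and let $i$ be the index. Suppose that $F'$ is not a reparametrization of $F$. By Lemmas~\ref{lem:common} and \ref{lem:rank3}, all visible indices of $F$ have $r_j=2$. By Lemmas~\ref{lem:rigid}, \ref{lem:rank2} and \ref{lem:flip}, $F$ is confocal at $i$. By symmetry, so is $F'$.

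(ii) Suppose that four pairwise inequivalent systems have the singular locus $\Sigma$. Choose $Z\subset\Sigma$ carrying a chart of each. As just shown, each is confocal at the index of its chart. Lemma~\ref{lem:normal-form}(iii) identifies their $\lambda$-lines with the pencil of quadrics through $Z$. It also shows that the set $S$, formed by the $\lambda_j$ and the roots of $\delta$, is the same for all of them.

The visible points $\lambda_j$ are the same too. Indeed, the mirrors of the visible directions are exactly the hyperspheres containing an $m$-dimensional piece of $\Sigma$, and for $j\ne i$ the vector $\pi s_j$ lies in the kernel of the member $\lambda_j$ only. A visible point is not a root of $\delta$, since $q_j|_L$ is indefinite.

If all $n$ indices are visible, or if $S$ has non-real points, then all $\lambda_j$ and the roots of $\delta$ are determined. Lemma~\ref{lem:normal-form}(ii) leaves at most two classes.

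Otherwise the invisible point $\lambda_e$ is one of the at most three remaining points of $S$. Its choice determines the roots of $\delta$, and $Q=\pm(f^2-\lambda g^2)$. We claim that it also determines the sign. If $\delta(\lambda_e)\le0$, then $q_e|_L$ is nonzero and semidefinite. It comes from a plane in $\R^{2,1}$, so it is nonnegative. If $\delta(\lambda_e)>0$, then all $\lambda_j$ are positive, and the two signs give the systems of Theorem~\ref{th:three} with $\lambda_*=0$ and $\lambda_*=\infty$. The invisible point is the smallest $\lambda_j$ for the first and the largest for the second. So only one sign is possible, and there are at most three classes.

Sharpness is Theorem~\ref{th:three}.
\end{proof}

\begin{example}\label{ex:base}
Part (i) fails for $n=4$ if base points are allowed. Map $L=\R^3$ isomorphically onto each $V_j$ so that $q_1,\dots,q_4$ are the diagonal forms with coefficients
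\[
(-8,4,4),\qquad(4,-8,4),\qquad(3,1,-4),\qquad(1,3,-4).
\]
Their sum is zero. Generic points of three conics spanning $L^*$ are independent, so regular points exist. The system $F$ is non-spherical, has no mirrors, and has the base points $(\pm1,\pm1,\pm1)$. The map $\pi$ identifies each $W_j$ with $\MM$. For generic $\ell$ near $(1,0,0)$, the tangents from $[\ell]$ to the conics $q_2,q_3,q_4$ are real and distinct. As in Section~\ref{sec:sing}, this gives $\dim\sing_1F=2$.

On $L$ we have $2q_2-5q_3+7q_4=0$. The form $q_0=q_2-\frac25q_3+\frac27q_4$ on $V^1$ has signature $(5,4)$. The space $\{(2\ell_2,-5\ell_3,7\ell_4)\mid\ell\in L\}$ is isotropic for it, with orthogonal complement $W_1$. So $q_0|_{W_1}$ has this space as kernel, and has signature $(2,1)$. The identity
\[
q_2+q_3+q_4=q_0+\tfrac75q_3+\tfrac57q_4
\]
gives a second isometric embedding $\MM\to V^1$, with $q_2'=q_0$, $q_3'=\frac75q_3$, $q_4'=\frac57q_4$. Its orthogonal complement has signature $(1,2)$. Let $L'$ be the graph of an anti-isometry from this complement to $V_1$. The kernels of $q_0,q_3,q_4$ on $W_1$ meet pairwise in zero, so again all $r_j'=3$. We obtain a non-spherical system $F'$ without mirrors, with $\sing_1F'=\sing_1F$.

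If $F'$ were a reparametrization of $F$, then the form $\frac75q_3|_{W_1}$ on $\MM$ would equal some $q_l|_{W_j}$ with $\dim\sing_jF=2$. The kernels $\pi(W_j\cap W_l)$ of these forms are three-dimensional. For two different pairs $\{j,l\}$ they meet in zero or are orthogonal, so they are distinct. Hence $\{j,l\}=\{1,3\}$, and necessarily $j=3$. But $5q_1+7q_2+12q_4=0$ on $L$, so every real zero of $a_3$ comes from a base point, and $\sing_3F$ is finite. This is a contradiction.
\end{example}

\section{Degrees of DC systems}\label{sec:degrees}

The \emph{degree} of $F$ is the number of preimages of a nonsingular point. For non-spherical systems in $S^3$ it is $2$, $3$ or $4$ \cite[Section 8]{MHK}.

\begin{theorem}\label{th:degree}
The degree of a DC system is the number of pairs $\pm\epsilon$ with $L\cap C_\epsilon=0$. It equals $2^{n-1}$ exactly when there are no base points, and every integer from $1$ to $2^{n-1}$ occurs. Moreover, $F$ is injective on every connected set of regular points, so a DC cube without singular parameter values is embedded.
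\end{theorem}
\begin{proof}
Everything except the range of values follows from Lemma~\ref{lem:sheets} and \eqref{eq:ray}, which are valid for all $n\ge1$.

We construct vectors $\ell^s\in\NN\cap V_{\{1,\dots,s\}}$, $2\le s\le n$, with nonzero components of signs $(+,\dots,+,-)$. The span $L_s$ of $\ell^2,\dots,\ell^s$ will be isotropic, and its only base points will be the multiples of these vectors. Start with $L_1=0$. Given $L_s$, the only admissible pair in dimension $s$ is $\pm(+,\dots,+)$, so the corresponding system has degree one. Let $t$ be the preimage of a nonsingular point, let $v=\pm v(t)$ have positive signs, and put $\ell^{s+1}=v-\gamma_{s+1}(0)$. The only vector of $\NN$ in $v+L_s$ is $v$, so $L_{s+1}$ has the required property.

For $S\subset\{2,\dots,n\}$, the span $\tilde L$ of the $\ell^s$ with $s\in S$ meets exactly $\sum_{s\in S}2^{n-s}$ pairs of cones $\pm C_\epsilon$ nontrivially. These sums take all values from $0$ to $2^{n-1}-1$. It remains to enlarge $\tilde L$ to dimension $n-1$ without meeting another cone.

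If $\dim\tilde L<n-1$, then $\tilde L^\perp/\tilde L$ has at least two negative directions. Let $\tilde L\cap C_\epsilon=0$. The image of $\tilde L^\perp\cap C_\epsilon$ in the quotient is closed, and all scalar products between its vectors are nonpositive. Every nonempty open subset of the null cone contains two vectors with timelike difference, hence with positive product. So the image meets the null cone in a nowhere dense set. Add to $\tilde L$ a null vector outside all these images, and repeat.
\end{proof}

\section{Conclusions}\label{sec:concl}

A DC system in $S^n$ is encoded by an isotropic subspace of dimension $n-1$ in a sum of $n$ copies of $\R^{2,1}$. Its M\"obius class, mirrors and degree can be read from this subspace. For $n\ge4$ the general systems fall into two classes:
\begin{itemize}
\item confocal systems, with $n-1$ moduli and $n$ mirrors, for which a singular locus carries at most three M\"obius classes;
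\item all others, with $(3n^2-7n-2)/2$ moduli, which are determined among general systems by any $(n-2)$-dimensional piece of the singular locus.
\end{itemize}
In dimension three only the first class is present.

We have not classified the coincidences of singular loci among systems that are spherical or have base points. Example~\ref{ex:base} shows that new coincidences occur for $n=4$. It remains open whether, for large $n$, those among non-spherical systems all come from degenerations of confocal systems.

\end{document}
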